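\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The endpoint of the planar distance problem]{An endpoint counterexample for the planar Falconer distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 28A78, 28A75; Secondary: 11N25, 52C10}
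\keywords{Distance sets, Hausdorff measure, sums of two squares}

\begin{document}

\begin{abstract}
We show that there is a compact planar set of positive length whose distance set is Lebesgue null, so that the planar Falconer distance conjecture does not extend to the critical exponent. There are even examples of positive Riesz $1$-capacity and positive measure for the gauge $r(\log(1/r))^{-b}$, for any $b<1/2$. We also construct a $\sigma$-compact subgroup of the plane with null distance set which meets every line in almost every direction, and prove that $1/2$ is the threshold exponent for groups of this type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a set $E\subset\R^d$, its distance set is
\[
\Delta(E):=\{|x-y| : x,y\in E\}.
\]
In \cite{Falconer85}, K.~Falconer raised the problem of finding how large a compact set $E$ has to be in order for $\Delta(E)$ to have positive Lebesgue measure. He proved that, for $d\ge 2$, it is enough that $\hdim(E)>(d+1)/2$, and he used neighborhoods of lattices to show that no threshold below $d/2$ can work. The assertion that $\hdim(E)>d/2$ suffices became known as the Falconer distance conjecture. In the plane, the threshold $3/2$ was lowered to $13/9$ by J.~Bourgain \cite{Bourgain94}, to $4/3$ by T.~Wolff \cite{Wolff99}, and to $5/4$ by L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang \cite{GIOW20}. A proof of the conjecture in all dimensions has been given in a recent preprint of OpenAI \cite{OpenAI26}.

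None of these results covers the critical exponent, where the natural assumption is on the Hausdorff measure rather than on the dimension. In the plane, the endpoint problem is whether
\begin{equation}\label{eq:endpoint}
\cH^1(E)>0 \quad\Longrightarrow\quad |\Delta(E)|>0
\end{equation}
for compact sets $E$. The study of distance sets of planar sets of positive length goes back to A.~S.~Besicovitch and D.~S.~Miller \cite{BesicovitchMiller48}. It is easy to check \eqref{eq:endpoint} if $E$ meets a rectifiable curve in positive length, so the question concerns purely unrectifiable sets.

A good deal is known about the \emph{dimension} of $\Delta(E)$ when $E$ is a planar Borel set with $\hdim(E)=1$. The work of N.~Katz and T.~Tao \cite{KatzTao01} and of Bourgain \cite{Bourgain03} gives $\hdim(\Delta(E))\ge 1/2+c$ for an absolute $c>0$. T.~Orponen proved that $\Delta(E)$ has Hausdorff dimension $1$ if $E$ is a self-similar set of positive length \cite{Orponen12}, and packing dimension $1$ if $E$ is Ahlfors regular \cite{Orponen17}. More recently, P.~Shmerkin and Wang \cite{ShmerkinWang} obtained the general lower bound $(\sqrt5-1)/2$, and showed that $\hdim(\Delta(E))=1$ whenever the packing dimension of $E$ also equals $1$. To our knowledge, \eqref{eq:endpoint} itself has been neither proved nor disproved.

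Our main result is that \eqref{eq:endpoint} is false. In fact, the failure has nothing to do with the exponent $1$: for essentially any notion of size, the distance set of a planar set can be smaller than the set itself. We call a gauge function $h$ \emph{planar} if $h(r)/r^2$ is non-increasing for small $r$ and tends to infinity as $r\to0$.

\begin{theorem}\label{thm:main}
There is a compact set $E\subset\R^2$ such that
\[
0<\cH^1(E)<\infty \quad\text{and}\quad |\Delta(E)|=0.
\]
More generally, let $g$ and $h$ be gauge functions, with $h$ planar, and suppose that
\begin{equation}\label{eq:gauge-condition}
\liminf_{r\to0}\frac{g(r)}{h(r)\sqrt{\log(1/h(r))}}=0.
\end{equation}
Then there is a compact set $E\subset\R^2$ of non-$\sigma$-finite $\cH^h$-measure with $\cH^g(\Delta(E))=0$.
\end{theorem}

Condition \eqref{eq:gauge-condition} always holds for $g=h$. For example, for each $s\in(0,1]$ there is a compact planar set with $\cH^s(E)>0$ and $\cH^s(\Delta(E))=0$. This cannot happen on the line, where $\Delta(E)$ contains a translate of $E$. The condition also holds if $g(r)=r$ and $h$ is the gauge
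\[
h_b(r):=r\,(\log(1/r))^{-b}
\]
with $0\le b<1/2$. So sets that are larger than $1$-dimensional by a power of a logarithm may still have a null distance set.

One may try to rescue \eqref{eq:endpoint} by strengthening the hypothesis in other ways, for instance by asking for a measure of finite $1$-energy, or for large orthogonal projections. Our second result rules this out. Given $a>0$ and an increasing sequence of integers $N_k\ge 4$, let
\begin{equation}\label{eq:def-H}
H:=\left\{x\in\R:\ \sup_{k}\frac{N_k\|N_kx\|}{(\log N_k)^a}<\infty\right\},\qquad G:=H\times H,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. These are $\sigma$-compact additive subgroups of $\R$ and $\R^2$.

\begin{theorem}\label{thm:groups}
Fix $a>0$. If $(N_k)$ increases fast enough (depending on $a$), then the following hold.
\begin{enumerate}[(a)]
\item $\cH^{h_b}(G)=\infty$ if $0\le b<a$, and $\cH^{h_b}(G)=0$ if $b>a$. Moreover, there is a probability measure $\mu$ on a compact subset of $G$ such that
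\[
\sup_{x\in\R^2}\int\frac{d\mu(y)}{|x-y|}<\infty.
\]
\item $H+tH=\R$ for almost every $t$, and also for every badly approximable $t$. In particular, $G$ meets every line in almost every direction.
\item If $a<1/2$, then $|\Delta(G)|=0$.
\item If $a>1/2$, then $\Delta(G)$ contains almost every positive real number.
\end{enumerate}
\end{theorem}

Thus the exponent $1/2$ cannot be improved within this family of examples. Parts (b) and (c) have the following consequence, which should be compared with the fact that the graph of a continuous function on $\R$ determines all distances.

\begin{corollary}\label{cor:graph}
There is a Borel function $f:\R\to\R$ whose graph has a distance set of Lebesgue measure zero.
\end{corollary}

The sets we use are those of Falconer's example \cite{Falconer85}: intersections of neighborhoods of finer and finer lattices. On the line, sets of this kind were studied by H.~G.~Eggleston \cite{Eggleston52}, and P.~Erd\H{o}s and B.~Volkmann \cite{ErdosVolkmann66} used a related construction to produce groups of any given dimension. The arithmetic input is the observation of Erd\H{o}s \cite{Erdos46} that a square grid with $n$ points spans only $O(n/\sqrt{\log n})$ distances. This logarithm has no effect on dimension. Our point is that it is enough to pay for the loss of mass which occurs in passing from one lattice to the next, and so it decides the problem at the level of measure. Part (d) of Theorem \ref{thm:groups} requires deeper facts on the distribution of sums of two squares, and is proved in the appendix. The argument is specific to the plane, and does not settle the endpoint problem for $d\ge3$; see Remark \ref{rem:limits}.

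\section{Definitions and main tools}

\subsection{Notation}

We write $|A|$ for the Lebesgue measure of $A\subset\R$, and $\#A$ for the cardinality of a finite set. The open disc with center $x$ and radius $\rho$ is $B(x,\rho)$. The letter $C$ stands for a positive absolute constant, not always the same one; any dependence on parameters is shown by subscripts. A real number $t$ is \emph{badly approximable} if $\inf_{q\ge1}q\|qt\|>0$, where $q$ runs over the integers.

A \emph{gauge function} is a continuous non-decreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The associated Hausdorff measure is
\[
\cH^h(E):=\lim_{\delta\to0}\ \inf\left\{\sum_i h(\diam U_i):\ E\subset\bigcup_iU_i,\ \diam U_i\le\delta\right\}.
\]
It depends only on the values of $h$ near $0$, and formulas such as the one for $h_b$ are meant for small $r$. We write $\cH^s$ if $h(r)=r^s$. On the line, $\cH^1$ is Lebesgue measure.

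\subsection{Lattice Cantor sets}\label{subsec:cantor}

\begin{definition}
Let $r_0=1$. A sequence $(N_k,r_k)_{k\ge1}$, where $N_k$ is a positive integer and $r_k>0$, is called \emph{admissible} if
\[
N_kr_{k-1}\ge4\quad\text{and}\quad N_kr_k\le\tfrac12\qquad\text{for all }k\ge1.
\]
\end{definition}

For such a sequence $r_k\le r_{k-1}/8$. Hence $N_k\ge4$, and
\begin{equation}\label{eq:tail}
\sum_{j\ge k}r_j\le 2r_k.
\end{equation}
We set
\[
m_k:=\lfloor N_kr_{k-1}\rfloor-1,\qquad M_k:=m_1\cdots m_k,\qquad M_0:=1,
\]
and note that
\begin{equation}\label{eq:children}
m_k\ge \tfrac12N_kr_{k-1}\ge2.
\end{equation}

An admissible sequence gives rise to a Cantor set as follows. The only interval of generation $0$ is $[0,1]$. An interval of generation $k-1$ has length $r_{k-1}$, so it contains at least $m_k$ of the intervals $[j/N_k,(j+1)/N_k]$, $j\in\Z$. We take the $m_k$ leftmost ones, and declare the corresponding intervals
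\[
[j/N_k,\ j/N_k+r_k]
\]
to be of generation $k$. In this way we get $M_k$ pairwise disjoint intervals of generation $k$. Let $A$ be the set of points that belong to an interval of every generation, and let $\nu$ be the Borel probability measure on $A$ which gives mass $1/M_k$ to each interval of generation $k$. We refer to
\[
E:=A\times A,\qquad \mu:=\nu\times\nu
\]
as the set and the measure \emph{associated} with the sequence. The set $E$ is compact and, as $M_k\to\infty$, the measure $\mu$ has no atoms.

\subsection{Main tools}

Let $\cS:=\{m^2+n^2:m,n\in\Z\}$. We need only the upper bound in E.~Landau's asymptotic formula \cite{Landau08} for the counting function of $\cS$.

\begin{theorem}\label{thm:landau}
For all $X\ge2$,
\[
\#(\cS\cap[0,X])\le \frac{CX}{\sqrt{\log X}}.
\]
\end{theorem}

To pass from infinite to finite length we use a theorem of Besicovitch \cite{Besicovitch52}; see also \cite[Chapter 8]{Mattila95}.

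\begin{theorem}\label{thm:subset}
Every compact set $E\subset\R^2$ with $\cH^1(E)=\infty$ has a compact subset $E'$ with $0<\cH^1(E')<\infty$.
\end{theorem}

Finally, we recall Dirichlet's theorem: given $t\in\R$ and an integer $Q\ge1$, there are coprime integers $p,q$ with $1\le q\le Q$ and $|qt-p|\le1/Q$. Two further results from number theory are used only in the appendix, and are stated there.

\section{Estimates for lattice Cantor sets}

Throughout this section $(N_k,r_k)$ is an admissible sequence, and we use the notation of \S\ref{subsec:cantor}. We bound the size of $E$ from below, and that of $\Delta(E)$ from above.

\subsection{The size of the set}

\begin{lemma}\label{lem:mass}
For every bounded set $U\subset\R^2$ and every $k\ge1$,
\[
\mu(\overline{U})\le \frac{8(\diam U)^2}{r_{k-1}^2M_{k-1}^2}+\frac{8}{M_k^2}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a closed interval. The intervals of generation $k$ that meet $J$ have distinct left endpoints, which lie in $N_k^{-1}\Z$ and in an interval of length $|J|+r_k$. Since $N_kr_k\le1/2$, there are at most $N_k|J|+2$ of them. By \eqref{eq:children},
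\[
\nu(J)\le\frac{N_k|J|+2}{M_k}\le\frac{2|J|}{r_{k-1}M_{k-1}}+\frac{2}{M_k}.
\]
The set $\overline U$ lies in a product of two closed intervals of length $\diam U$, so the claim follows from the inequality $(u+v)^2\le2u^2+2v^2$.
\end{proof}

Given a gauge function $h$, we write
\[
\theta_k(h):=\frac{1}{M_k^2\,h(r_k)}.
\]
This is the $\mu$-mass of a square of generation $k$, divided by $h(r_k)$.

\begin{lemma}\label{lem:size}
\hfill
\begin{enumerate}[(a)]
\item If $h$ is planar and $\theta_k(h)\to0$, then $E$ has non-$\sigma$-finite $\cH^h$-measure.
\item If $\sum_k\theta_k(h_0)<\infty$, where $h_0(r)=r$, then $\sup_x\int|x-y|^{-1}\,d\mu(y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the gauge from the notation $\theta_k$. For (a), let $k$ be so large that $h(r)/r^2$ is non-increasing on $(0,r_{k-1}]$, and suppose that $\rho:=\diam U\in[r_k,r_{k-1}]$. Then $\rho^2/r_{k-1}^2\le h(\rho)/h(r_{k-1})$ and $1\le h(\rho)/h(r_k)$, so Lemma \ref{lem:mass} gives
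\[
\mu(\overline U)\le 8(\theta_{k-1}+\theta_k)\,h(\rho).
\]
As $\mu$ has no atoms, it follows that for all large $k$,
\[
\mu(\overline U)\le16\Big(\sup_{j\ge k}\theta_j\Big)h(\diam U)\quad\text{whenever }\diam U\le r_k.
\]
Summing over covers, we see that the outer $\mu$-measure of any set $F$ is at most $16(\sup_{j\ge k}\theta_j)\cH^h(F)$. Letting $k\to\infty$, we deduce that sets of finite $\cH^h$-measure are $\mu$-null. Since $\mu(E)=1$, countably many such sets cannot cover $E$.

For (b), we apply Lemma \ref{lem:mass} to $B(x,\rho)$ with $\rho\in[r_k,r_{k-1}]$, and obtain
\begin{align*}
\int\frac{d\mu(y)}{|x-y|}&=\int_0^\infty\frac{\mu(B(x,\rho))}{\rho^2}\,d\rho\\
&\le1+\sum_{k\ge1}\int_{r_k}^{r_{k-1}}\left(\frac{32}{r_{k-1}^2M_{k-1}^2}+\frac{8}{M_k^2\rho^2}\right)d\rho\\
&\le1+\sum_{k\ge1}(32\,\theta_{k-1}+8\,\theta_k).
\end{align*}
The last expression is finite and independent of $x$.
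\end{proof}

\subsection{The size of the distance set}

\begin{lemma}\label{lem:distances}
For every gauge function $g$,
\[
\cH^g(\Delta(E))\le C\liminf_{k\to\infty}\frac{N_k^2\,g(r_k)}{\sqrt{\log N_k}}.
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$ and $x,y\in E$. We can write $x=p/N_k+u$ and $y=q/N_k+v$, with $p,q\in\{0,\ldots,N_k\}^2$ and $u,v\in[0,r_k]^2$. Then
\[
\left||x-y|-\frac{|p-q|}{N_k}\right|\le|u-v|\le\sqrt2\,r_k,
\]
and $|p-q|^2\in\cS\cap[0,2N_k^2]$. Hence $\Delta(E)$ is covered by $3\cdot\#(\cS\cap[0,2N_k^2])$ intervals of length $r_k$. By Theorem \ref{thm:landau}, this number is at most $CN_k^2/\sqrt{\log N_k}$. Since $r_k\to0$, the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\subsection{Strategy}

Consider the case $g(r)=h(r)=r$. By Lemma \ref{lem:size}, we would like $M_k^2r_k$ to be large. If we ignored the arithmetic of $\cS$, the bound for the measure of $\Delta(E)$ would be $CN_k^2r_k$, and we would like this to be small. These two wishes are incompatible, because $M_k\le N_k$. Indeed, only the lattice points lying in the squares of generation $k-1$ can be used, and they form a tiny proportion of the whole grid.

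However, this proportion is bounded below in terms of the earlier generations alone: by \eqref{eq:children}, $M_k^2/N_k^2\ge r_{k-1}^2/4$. The gain $\sqrt{\log N_k}$ from Landau's theorem, on the other hand, is unbounded. So it wins as soon as $N_k$ is sufficiently large in terms of $r_{k-1}$.

\subsection{Choice of the scales}

Let $g,h$ be as in Theorem \ref{thm:main}, and put
\[
\Phi(r):=\frac{g(r)}{h(r)\sqrt{\log(1/h(r))}}
\]
for those $r>0$ with $h(r)<1$.

\begin{lemma}\label{lem:scales}
There is an admissible sequence such that, for all $k\ge1$,
\[
\theta_k(h)\le4^{1-k}\qquad\text{and}\qquad\frac{N_k^2\,g(r_k)}{\sqrt{\log N_k}}\le\frac1k.
\]
\end{lemma}

\begin{proof}
Suppose that the first $k-1$ terms have been chosen, so that $r_{k-1}\le1$ is fixed. For $r>0$ with $h(r)<1$, let
\[
N(r):=\left\lceil\frac{2^k}{r_{k-1}\sqrt{h(r)}}\right\rceil.
\]
The number inside the ceiling exceeds $1$, and therefore
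\begin{equation}\label{eq:N-bounds}
\frac{2^k}{r_{k-1}\sqrt{h(r)}}\le N(r)\le\frac{2^{k+1}}{r_{k-1}\sqrt{h(r)}}.
\end{equation}
As $r\to0$ we have $N(r)\to\infty$ and, because $h(r)/r^2\to\infty$, also $rN(r)\to0$. Thus
\begin{equation}\label{eq:admissible-r}
N(r)\,r_{k-1}\ge4\quad\text{and}\quad N(r)\,r\le\tfrac12
\end{equation}
for all sufficiently small $r$. The lower bound in \eqref{eq:N-bounds} shows that $\log N(r)\ge\frac12\log(1/h(r))$. Combining this with the upper bound, we get
\[
\frac{N(r)^2g(r)}{\sqrt{\log N(r)}}\le\frac{\sqrt2\cdot4^{k+1}}{r_{k-1}^2}\,\Phi(r).
\]
The factor in front of $\Phi(r)$ does not depend on $r$. By \eqref{eq:gauge-condition}, we can therefore pick $r=r_k$ for which \eqref{eq:admissible-r} holds and the right-hand side is at most $1/k$. We set $N_k:=N(r_k)$. Finally, \eqref{eq:children} and \eqref{eq:N-bounds} yield
\[
M_k\ge m_k\ge\tfrac12N_kr_{k-1}\ge\frac{2^{k-1}}{\sqrt{h(r_k)}},
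\]
which is the required bound on $\theta_k(h)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ be the set associated with the sequence from Lemma \ref{lem:scales}. It has non-$\sigma$-finite $\cH^h$-measure by Lemma \ref{lem:size}(a), while $\cH^g(\Delta(E))=0$ by Lemma \ref{lem:distances}. This proves the general statement.

Taking $g(r)=h(r)=r$, we get a compact set $E$ with $\cH^1(E)=\infty$ and $|\Delta(E)|=0$. By Theorem \ref{thm:subset} it has a compact subset $E'$ of positive and finite length, and $\Delta(E')\subset\Delta(E)$.
\end{proof}

\begin{remark}\label{rem:limits}
For $d\ge3$ a positive proportion of the integers are sums of $d$ squares, so the grid gives no unbounded gain. We do not know whether $\cH^{d/2}(E)>0$ implies $|\Delta(E)|>0$ in those dimensions. In the plane, we do not know whether $\cH^{h_b}(E)>0$ for some $b>1/2$ implies $|\Delta(E)|>0$ for all compact sets $E$. This would be a continuous counterpart of Erd\H{o}s's conjecture that the order $n/\sqrt{\log n}$ is optimal; in the discrete problem, Guth and Katz \cite{GuthKatz15} proved a lower bound of order $n/\log n$.
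\end{remark}

\section{Groups with large projections and few distances}\label{sec:groups}

In this section we prove parts (a)--(c) of Theorem \ref{thm:groups}, and Corollary \ref{cor:graph}.

\subsection{Setup}\label{subsec:setup}

Fix $a>0$. We assume that $N_1\ge4$ is so large that $(\log N)^a\le N/2$ for all $N\ge N_1$, and that
\begin{equation}\label{eq:growth}
\log\log N_k\ge N_{k-1}\qquad\text{for all }k\ge2.
\end{equation}
No other growth condition is needed for parts (a)--(c). Let
\[
L_k:=(\log N_k)^a,\qquad r_k:=L_kN_k^{-2},\qquad r_0:=1.
\]
Then $N_k^{-2}\le r_k\le1/(2N_k)$, and it follows from \eqref{eq:growth} that $(N_k,r_k)$ is admissible. Furthermore, for each fixed $\eta>0$,
\begin{equation}\label{eq:log-wins}
r_{k-1}^2(\log N_k)^\eta\ge N_{k-1}^{-4}\exp(\eta N_{k-1})\ge2^k\qquad\text{for all large }k.
\end{equation}

With this notation, \eqref{eq:def-H} says that $x\in H$ if and only if $\dist(x,N_k^{-1}\Z)=O(r_k)$ as $k\to\infty$. Hence $G$ is the increasing union of the compact sets
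\[
G_j:=\{z\in\R^2:\ |z|\le j,\ \dist(z,N_k^{-1}\Z^2)\le jr_k\text{ for all }k\ge1\},\qquad j=1,2,\ldots
\]

\subsection{The size of $G$ and of its distance set}

\begin{proof}[Proof of Theorem \ref{thm:groups}(a)]
Let $E$ and $\mu$ be associated with $(N_k,r_k)$. By construction, $E\subset G$. Suppose $0\le b<a$. Using \eqref{eq:children} and $\log(1/r_k)\le2\log N_k$, we get for large $k$ that
\[
\frac{1}{\theta_k(h_b)}\ge\frac{N_k^2r_{k-1}^2}{4}\cdot\frac{r_k}{(2\log N_k)^b}=2^{-b-2}\,r_{k-1}^2(\log N_k)^{a-b}.
\]
By \eqref{eq:log-wins}, the series $\sum_k\theta_k(h_b)$ converges. The gauge $h_b$ is planar, so Lemma \ref{lem:size}(a) gives $\cH^{h_b}(G)=\infty$. The case $b=0$ and Lemma \ref{lem:size}(b) give the bound on the potential of $\mu$.

Now suppose $b>a$. For each $k$, the set $G_j$ can be covered by $C_jN_k^2$ sets of diameter at most $r_k$. Since $\log(1/r_k)\ge\log N_k$, we have
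\[
N_k^2h_b(r_k)\le(\log N_k)^{a-b}\longrightarrow0.
\]
Thus $\cH^{h_b}(G_j)=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}(c)]
As $G$ is a group, $\Delta(G)=\bigcup_j\{|z|:z\in G_j\}$. If $z\in G_j$ and $k\ge1$, then $|z-p/N_k|\le jr_k$ for some $p\in\Z^2$, and necessarily $|p|\le2jN_k$. So $|z|$ is within $jr_k$ of $\sqrt n/N_k$ for some $n\in\cS\cap[0,4j^2N_k^2]$. Theorem \ref{thm:landau} now implies that
\[
\big|\{|z|:z\in G_j\}\big|\le C_j\frac{N_k^2r_k}{\sqrt{\log N_k}}=C_j(\log N_k)^{a-1/2}.
\]
If $a<1/2$, this tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Projections}

A line passes close to a lattice point in each of its short segments, unless its slope is too well approximated by a fraction with small denominator. To make this precise, let $Q_k:=\lfloor N_kr_{k-1}\rfloor$, so that $Q_k\ge N_kr_{k-1}/2$, and define
\[
B_k:=\{t\in\R:\ \|qt\|\le1/Q_k\text{ for some integer }1\le q<2N_k/L_k\}.
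\]

\begin{lemma}\label{lem:good-slopes}
Almost every $t$, as well as every badly approximable $t$, lies in only finitely many of the sets $B_k$.
\end{lemma}

\begin{proof}
The set $B_k$ is $1$-periodic, and
\[
|B_k\cap[0,1]|\le\frac{2N_k}{L_k}\cdot\frac{2}{Q_k}\le\frac{8}{L_kr_{k-1}}.
\]
This is summable by \eqref{eq:log-wins}, so the first claim follows from the Borel--Cantelli lemma. If $\|qt\|\ge\kappa/q$ for all $q\ge1$, where $\kappa>0$, and $t\in B_k$, then
\[
\frac{\kappa L_k}{2N_k}\le\frac1{Q_k}\le\frac{2}{N_kr_{k-1}}.
\]
This says that $L_kr_{k-1}\le4/\kappa$, which by \eqref{eq:log-wins} fails for all large $k$.
\end{proof}

\begin{lemma}\label{lem:line-step}
Suppose that $t\notin B_k$. Then for every $c\in\R$ and every closed interval $I$ of length $r_{k-1}$ there is $y\in I\cap N_k^{-1}\Z$ such that
\[
\dist(c-ty,\,N_k^{-1}\Z)\le r_k.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le Q_k$ and $|qt-p|\le1/Q_k$. As $t\notin B_k$, we must have $q\ge2N_k/L_k$.

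The interval $I$ contains at least $Q_k$ consecutive points of $N_k^{-1}\Z$. In particular, there is an integer $n$ with $(n+i)/N_k\in I$ for $i=0,\ldots,q-1$. For these values of $i$,
\[
\left|t(n+i)-tn-\frac{ip}{q}\right|\le\frac1{Q_k}\le\frac1q,
\]
and the numbers $ip/q$ run over all multiples of $1/q$ modulo $1$. We can therefore choose $i$ so that
\[
\|N_kc-t(n+i)\|\le\frac2q\le\frac{L_k}{N_k}=N_kr_k.
\]
The point $y=(n+i)/N_k$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}(b)]
By Lemma \ref{lem:good-slopes}, we may assume that $t\notin B_k$ for all $k>k_0$. Fix $c\in\R$ and let $y_{k_0}=0$. Applying Lemma \ref{lem:line-step} repeatedly, we find for each $k>k_0$ a point
\[
y_k\in[y_{k-1},\,y_{k-1}+r_{k-1}]\cap N_k^{-1}\Z\quad\text{with}\quad\dist(c-ty_k,\,N_k^{-1}\Z)\le r_k.
\]
By \eqref{eq:tail}, the sequence $y_k$ converges to some $y$, and $|y-y_k|\le2r_k$. Put $x=c-ty$. For all $k>k_0$ we then have
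\[
\dist(y,N_k^{-1}\Z)\le2r_k,\qquad\dist(x,N_k^{-1}\Z)\le(1+2|t|)\,r_k.
\]
Hence $x,y\in H$, and $c=x+ty\in H+tH$. In other words, $G$ meets the line $\{x+ty=c\}$ for every $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Take $a=1/4$. By parts (b) and (c) of Theorem \ref{thm:groups}, there is a rotation $O$ such that $O(G)$ meets every vertical line and has a null distance set. Let $P_j$ be the projection of the compact set $O(G_j)$ to the horizontal axis, and let $P_0=\varnothing$. The sets $P_j$ are compact and increase to $\R$. The function
\[
f_j(x):=\min\{y:(x,y)\in O(G_j)\}
\]
is lower semicontinuous on $P_j$. So the function $f$ which equals $f_j$ on $P_j\setminus P_{j-1}$ is Borel, and its graph is a subset of $O(G)$.
\end{proof}

\appendix

\section{\texorpdfstring{The range $a>1/2$}{The range a>1/2}}

Here we prove Theorem \ref{thm:groups}(d). The scheme is that of part (b), with circles in place of lines. We rely on two known results. The first is a special case of a theorem of C.~Hooley \cite{Hooley94} on sums of two squares in almost all short intervals; K.~Matom\"aki and M.~Radziwi\l\l{} \cite{MatomakiRadziwill} later obtained an asymptotic formula.

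\begin{theorem}\label{thm:hooley}
Fix $a>1/2$. There is $c>0$ such that the set of $u\in[X,2X]$ for which
\[
\#\big(\cS\cap(u,u+(\log X)^a]\big)<c\,(\log X)^{a-1/2}
\]
has measure $o(X)$ as $X\to\infty$.
\end{theorem}

Given $\eta>0$, let us say that a positive integer $n\in\cS$ is \emph{$\eta$-round} if for every unit vector $e$ there is $p\in\Z^2$ with $|p|^2=n$ and $|p/\sqrt n-e|\le\eta$. The second result follows from the equidistribution of lattice points on almost all circles that contain one, due to I.~K\'atai and I.~K\"ornyei \cite{KataiKornyei76} and to Erd\H{o}s and R.~R.~Hall \cite{ErdosHall99}.

\begin{theorem}\label{thm:angles}
Fix $\eta>0$. The number of $n\in\cS\cap[1,X]$ which are not $\eta$-round is $o(X/\sqrt{\log X})$ as $X\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:circle-step}
Given $a>1/2$, $T\ge1$ and $\eta>0$, there is $N_0(a,T,\eta)$ such that the following holds for all integers $N\ge N_0(a,T,\eta)$. For all $R\in[1/T,T]$ outside a set of measure at most $\eta$, and for every unit vector $e$, there is a nonzero $z\in N^{-1}\Z^2$ with
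\[
\left|\frac{z}{|z|}-e\right|\le\eta\qquad\text{and}\qquad\big||z|-R\big|\le\frac{3^a(\log N)^a}{RN^2}.
\]
\end{lemma}

\begin{proof}
Let $X$ be large and put $\ell=(\log X)^a$. Write $w(u)$ for the number of elements of $\cS\cap(u,u+\ell]$ which are not $\eta$-round. Each integer is counted for a set of $u$ of measure at most $\ell$, so Theorem \ref{thm:angles}, applied on $[1,3X]$, gives
\[
\int_X^{2X}w(u)\,du=o\big(X(\log X)^{a-1/2}\big).
\]
Let $c$ be the constant from Theorem \ref{thm:hooley}. By Markov's inequality, $w(u)<c(\log X)^{a-1/2}$ for all $u\in[X,2X]$ outside a set of measure $o(X)$. Comparing with Theorem \ref{thm:hooley}, we see that $(u,u+\ell]$ contains an $\eta$-round integer for all $u\in[X,2X]$ outside a set of measure $o(X)$.

We cover $[N^2/T^2,T^2N^2]$ by at most $C_T$ intervals $[X,2X]$ with $N^2/T^2\le X\le T^2N^2$. If $N$ is large, then $\log X\le3\log N$ for each of them. Consequently, for all $u\in[N^2/T^2,T^2N^2]$ outside a set of measure $o(N^2)$, there is an $\eta$-round integer $n$ with
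\[
0<n-u\le3^a(\log N)^a.
\]
Now substitute $u=N^2R^2$. Since $du/dR\ge2N^2/T$ on $[1/T,T]$, the exceptional values of $R$ have measure $o(1)$, which is at most $\eta$ for large $N$. For any other $R$ we have
\[
0<\frac{\sqrt n}{N}-R=\frac{n-u}{N^2(\sqrt n/N+R)}\le\frac{3^a(\log N)^a}{RN^2}.
\]
Given $e$, we take $z=p/N$, where $p$ is provided by the $\eta$-roundness of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}(d)]
We keep the notation and assumptions of \S\ref{subsec:setup}, and require in addition that
\[
N_k\ge N_0(a,k,r_{k-1})\qquad\text{for all }k\ge1.
\]
This is again a lower bound for $N_k$ in terms of $a$, $k$ and the previous term. Since $\sum_kr_{k-1}<\infty$, the Borel--Cantelli lemma shows that for almost every $R>0$ there is $k_0$ such that the conclusion of Lemma \ref{lem:circle-step} holds for $R$, with $N=N_k$ and $\eta=r_{k-1}$, for all $k>k_0$.

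Fix such an $R$, and any unit vector $e_{k_0}$. We can then choose inductively, for $k>k_0$, nonzero points $z_k\in N_k^{-1}\Z^2$ such that, with $e_k:=z_k/|z_k|$,
\[
|e_k-e_{k-1}|\le r_{k-1}\qquad\text{and}\qquad\big||z_k|-R\big|\le3^aR^{-1}r_k.
\]
By \eqref{eq:tail}, the vectors $e_k$ converge to a unit vector $e$ with $|e-e_k|\le2r_k$. Therefore
\[
|Re-z_k|\le R|e-e_k|+\big|R-|z_k|\big|\le(2R+3^aR^{-1})\,r_k\qquad\text{for all }k>k_0.
\]
This shows that $Re\in G$. As $0\in G$, we conclude that $R\in\Delta(G)$.
\end{proof}

\end{document}
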